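# When minimum-work protocols follow spontaneous transitions in the Ising model

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical work on a 3×3 Ising model suggests that minimum-work driving follows the mechanism of spontaneous transitions. Here we treat this correspondence analytically, for slow driving by bounded fields. When the coupling dominates the fields, we prove that a minimum-work protocol maximizes the equilibrium reactive flux at each product population, and that its barrier-crossing current converges to the reactive current of the biased system. For fields proportional to a large coupling, we find the minimum work of the 3×3 model up to constant factors, with one, four, and nine fields. Below a threshold field strength, the nine-field optimum breaks the lattice symmetry and saves an exponentially large factor. On large lattices with strong single-spin fields, the correspondence fails: optimal protocols create more interface than spontaneous paths ever contain, with high probability.

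## I. Introduction

A metastable system can change state through a rare thermal fluctuation or through external driving. Transition-path theory describes the first process using the committor and the reactive current [1]. For slow driving, the second is described by a friction metric whose shortest paths minimize excess work [2]. A relation between the two would allow mechanisms to be learned from efficient protocols, and protocols to be designed from mechanisms.

The evidence for such a relation is numerical. Rotskoff, Crooks, and Vanden-Eijnden optimized block fields in a large Ising model and recovered features of the spontaneous pathway [3]. Louwerse and Sivak compared the two processes in detail on a 3×3 lattice with four symmetric fields [4,5]. They found similar spin-flip orders, and fields that offset changes in internal energy. The spontaneous paths, however, broke the lattice symmetry, and the nine-field optimum that might reproduce this was beyond their numerical method.

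Sawchuk and Sivak have since expressed the friction through relaxation modes [6] and as dissipation in a resistor network [7]. They also showed that, for Glauber rates, breaking symmetry gains nothing under full control of the energy, but can help under local-field control of four spins [8]. Barrier lowering by efficient protocols has been studied in one dimension [9]. The committor is known to give an optimal control for a different cost, that of sampling reactive trajectories [10], and flux maximization has been used to define reaction paths in the absence of driving [11].

We connect the minimum work directly to transition-path theory, with bounds that hold over all admissible protocols. Section III proves an asymptotically exact correspondence for weak fields. Section IV determines the work exponents and the symmetry breaking of the 3×3 model. Section V shows that strong local fields destroy the correspondence on large lattices.

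## II. Model system and theoretical background

We set $k_{\rm B}T=1$ and consider $N=L^2$ spins on a square lattice, with $L\ge3$ and ferromagnetic coupling $J$. The fixed boundary spins point up on the left and right, and down on the top and bottom. A configuration $x$ is identified with its set of up spins, and $\Downarrow,\Uparrow$ denote the all-down and all-up states.

Let $B(x)$ count broken bonds, including those to the boundary. Define $H=B-2L$, $K=2J$, and $\eta_i=h_i/J$ for field $h_i$ on spin $i$. The equilibrium distribution is

$$\pi(x)\propto e^{-K[H(x)-\eta(x)]},\qquad \eta(x)=\sum_{i\in x}\eta_i .$$

Each spin attempts Glauber flips at unit rate (nine times the rate in Ref. [4]). States differing by one flip form an edge $e=xy$, with conductance

$$c_e=\frac{\pi(x)\pi(y)}{\pi(x)+\pi(y)} .$$

This lies between $\frac12\min\{\pi(x),\pi(y)\}$ and $\min\{\pi(x),\pi(y)\}$. Orienting each edge, we write

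$$\nabla_e f=f(y)-f(x),\quad \mathcal E(f,g)=\sum_e c_e\nabla_ef\,\nabla_eg,\quad \Lambda f(x)=\sum_yc_{xy}[f(x)-f(y)].$$

### A. Energy landscape

We need four facts about $H$.

*Barrier.* A row containing a down spin has at least two broken horizontal bonds. A column containing an up spin has at least two broken vertical bonds. Either some column is all down or every column contains an up spin, so $H\ge0$, with equality only at $\Downarrow,\Uparrow$. Let $\mathcal V$ be the set of states with an all-down column. An edge leaving $\mathcal V$ starts at a state with exactly one such column, and that state has $H\ge2L-2$.

*Sweep.* Flip the top two rows in vertical pairs from left to right, upper spin first. Then flip each remaining row in turn from left to right. The increments of $H$ are:

- $(2,0)$ for each of the first $L-1$ vertical pairs;
- $(0,-2)$ for the last vertical pair, and for the last pair of spins in each later row;
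- zero for every other spin.

This path has maximum $H=2L-2$. Exchanging the two spins in every such pair gives the same sequence of increments.

*No traps.* From any state, $\Downarrow$ or $\Uparrow$ can be reached without raising $H$. First flip up, for as long as possible, any down spin with at least two up neighbors. If down spins remain, those in the leftmost column containing any have both vertical neighbors down, so that column is all down. The other columns can then be turned down from top to bottom, working outward.

*The 3×3 lattice.* Number the spins by rows. As in Ref. [4], the corners are red, spins 4 and 6 green, spins 2 and 8 blue, and spin 5 black. If $B_\circ$ counts broken bonds on the ring of eight outer spins, then

$$H=B_\circ+2\times\begin{cases}\text{number of up blue spins},&\text{black down},\\ \text{number of down green spins},&\text{black up}.\end{cases}$$

Thus $H$ is even, and the states with $H\le2$ form two nonadjacent sets. The set $\mathcal R$ contains $\Downarrow$ and the contiguous parts of either side column. The set $\mathcal P$ contains $\Uparrow$ and the complements of contiguous parts of the top or bottom row. The remaining states form $\mathcal M$, where $H\ge4$.

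### B. Transition-path ensemble

At fixed fields, the committor satisfies $q(\Downarrow)=0$, $q(\Uparrow)=1$, and $\Lambda q=0$ elsewhere. The reactive flux (forward transitions per unit time at equilibrium) and the normalized reactive current are [1]

$$\nu=\mathcal E(q,q),\qquad j^{\rm R}_e=c_e\nabla_eq/\nu .$$

These are the network's effective conductance and unit electrical current [12]. In particular, $\nu$ is the minimum of $\mathcal E(f,f)$ over functions with the boundary values of $q$. Also $|j_e^{\rm R}|\le1$, and $1/\nu\le\sum 1/c_e$ along any path from $\Downarrow$ to $\Uparrow$.

An equilibrium trajectory enters a set $S\not\ni\Downarrow$ at rate at most $N\pi(S)$. Hence

$$\Pr(\text{a transition path visits }S)\le N\pi(S)/\nu. \tag{1}$$

### C. Minimum-work protocols

The spins are partitioned into classes, each sharing one field. A protocol is a continuous, piecewise smooth path in the box $|h_i|\le h_{\max}$, from all fields at $-h_{\max}$ to all fields at $+h_{\max}$.

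We take the duration $\Delta t$ to be long before taking any other limit, and use the linear-response excess power [2]

$$v^2=\int_0^\infty\langle\delta f(0)\,\delta f(s)\rangle\,ds,\qquad f=\sum_i\dot h_i\sigma_i ,$$

where $\sigma_i=\pm1$. The scaled work $\mathcal W=\Delta t\int v^2dt$ is at least the square of the length $\ell=\int v\,dt$, with equality at constant speed. Therefore $\mathcal W_{\min}=\inf\ell^2$.

Since $\dot\pi=\pi\,\delta f$, integrating the correlation function gives the network representation [7]

$$\Lambda\phi=\dot\pi,\qquad v^2=\mathcal E(\phi,\phi),\qquad j_e=c_e\nabla_e\phi,$$

where $j$ is the driven probability current. For any function $g$, the Cauchy–Schwarz inequality gives

$$\Big|\sum_x g(x)\dot\pi(x)\Big|\le v\sqrt{\mathcal E(g,g)} . \tag{2}$$

In particular, $|\dot\pi(S)|\le v\sqrt{c(\partial S)}$, where $c(\partial S)$ sums the conductances leaving $S$.

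For an upper bound, choose a reference state $o$, and let $\Omega_x=\sum1/c_e$ along any path from $x$ to $o$. We have $v^2=\sum_x\dot\pi(x)[\phi(x)-\phi(o)]$ and $|\phi(x)-\phi(o)|\le v\sqrt{\Omega_x}$, so

$$v\le\sum_x|\dot\pi(x)|\sqrt{\Omega_x}. \tag{3}$$

In Secs. III and IV, $C$ denotes constants independent of the coupling and the protocol, and $\asymp$ denotes equality up to such factors.

## III. Transition mechanism under weak fields

### A. Committor decomposition of the friction

Define $\omega=\sum_xq(x)\dot\pi(x)$. Let $\psi$ vanish at $\Downarrow,\Uparrow$ and solve $\Lambda\psi=\dot\pi$ elsewhere. Then $\mathcal E(\psi,q)=0$.

The function $\Lambda(\psi+\omega q/\nu)-\dot\pi$ is supported on $\{\Downarrow,\Uparrow\}$ and sums to zero against both $1$ and $q$, so it vanishes. We obtain the exact identities

$$v^2=\frac{\omega^2}{\nu}+v_{\rm f}^2,\qquad j_e=\omega\,j^{\rm R}_e+c_e\nabla_e\psi,\qquad v_{\rm f}^2\equiv\mathcal E(\psi,\psi). \tag{4}$$

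The driven current is thus a multiple of the reactive current plus a term describing relaxation into the two end states.

### B. Maximum-flux principle

Fix $N$, the classes, and $h_{\max}$. Consider any sequence of internal energies, not necessarily pairwise, for which $\Downarrow$ and $\Uparrow$ have equal energy. Define:

- $\mu$, the total probability of all other states;
- $T(x)$, the mean time to reach $\{\Downarrow,\Uparrow\}$ from $x$, and $t_{\rm f}=\max_xT(x)$;
- $\lambda$, the smallest eigenvalue of the covariance matrix of the class magnetizations.

We assume that, uniformly on the control box,

$$\mu\to0,\qquad \delta\equiv t_{\rm f}\sqrt{\nu/\lambda}\to0. \tag{5}$$

The product population $p=\pi(\Uparrow)/[\pi(\Downarrow)+\pi(\Uparrow)]=(1+e^{-2\sum_ih_i})^{-1}$ runs between endpoint values $p_0$ and $p_1$. Let $\nu_*(p)$ be the largest reactive flux among admissible fields giving population $p$. We show that

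$$\boxed{\;\mathcal W_{\min}=[1+o(1)]\,\ell_*^2,\qquad \ell_*=\int_{p_0}^{p_1}\frac{dp}{\sqrt{\nu_*(p)}}\;} \tag{6}$$

Moreover, let $Q=\langle q\rangle$ be the mean committor. Every sequence of protocols with $\mathcal W/\mathcal W_{\min}\to1$ satisfies

$$\int|\dot Q|\Big[1-\sqrt{\nu/\nu_*(p)}\Big]dt\to0,\qquad \int\big|j_e-\dot Q\,j_e^{\rm R}\big|\,dt\to0. \tag{7}$$

The second limit holds on every barrier edge, meaning every edge with $c_e\le C\nu$. An optimal protocol therefore transfers probability at fields that maximize the spontaneous flux, and the transfer follows the spontaneous current at those fields.

*Preliminaries.* In error terms, $\mu$ and $\delta$ denote their maxima on the box. The logarithms of $\pi(x)$ and $c_e$ are uniformly Lipschitz in the fields. The variational characterization gives the same for $\ln\nu$, so $\nu\asymp\ell_*^{-2}$ throughout the box.

From any point of the box, $p$ can be changed monotonically by any feasible $\Delta p$ along a path of Euclidean length at most $C|\Delta p|$. Hence $\ln\nu_*$ is also uniformly Lipschitz. We extend it by constants outside $[p_0,p_1]$.

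*Upper bound.* We have $\omega=\dot\pi(\Uparrow)+O(\mu|\dot{\boldsymbol h}|)$ and $p=\pi(\Uparrow)/(1-\mu)$, so $|\omega-\dot p|\le C\mu|\dot{\boldsymbol h}|$.

The value $\psi(x)$ is the expected integral of $\delta f$ until the system hits $\{\Downarrow,\Uparrow\}$. Thus $v_{\rm f}^2=\sum\psi\dot\pi\le Ct_{\rm f}|\dot{\boldsymbol h}|^2$. Since $t_{\rm f}\ge1/N$ and $\lambda\le C$, we also have $\nu t_{\rm f}\le C\delta^2$. Equation (4) now gives

$$v\le\big[|\dot p|+C(\mu+\delta)|\dot{\boldsymbol h}|\big]/\sqrt\nu .$$

Divide $[p_0,p_1]$ into $n$ equal intervals. At the start of each, move along a straight line at constant $p$ to a maximizer of $\nu$. Then cross the interval along a path of length at most $C/n$. This protocol has

$$\ell\le[e^{C/n}+Cn(\mu+\delta)]\,\ell_*.$$

Letting $n$ grow sufficiently slowly proves the upper bound in Eq. (6).

*Lower bound.* The committor changes during a protocol, so $\omega$ is not a total derivative. To bound the difference, note that $\Lambda T=\pi$ away from $\Downarrow,\Uparrow$, while $T$ and $\dot q$ vanish at those two states. Differentiating $\mathcal E(T,q)=0$ with the test function $T$ held fixed yields

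$$\dot Q-\omega=\sum_x\pi\dot q=\mathcal E(T,\dot q)=-\sum_e\dot c_e\nabla_eT\,\nabla_eq .$$

Here $|\dot c_e|\le Cc_e|\dot{\boldsymbol h}|$ and $c_e|\nabla_eq|\le\nu$. All relaxation rates are at most $N$, so $v^2\ge\lambda|\dot{\boldsymbol h}|^2/C$. Consequently

$$|\dot Q-\omega|\le C\nu t_{\rm f}|\dot{\boldsymbol h}|\le C\delta\sqrt\nu\,v. \tag{8}$$

Because $|Q-p|\le\mu$, every protocol obeys

$$(1-C\mu)\ell_*\le\int\frac{|\dot Q|\,dt}{\sqrt{\nu_*(p)}}\le\int\frac{|\dot Q|\,dt}{\sqrt\nu}\le\int\frac{|\omega|\,dt}{\sqrt\nu}+C\delta\ell\le(1+C\delta)\ell. \tag{9}$$

This completes the proof of Eq. (6).

*Mechanism.* For asymptotically optimal protocols, every step of Eq. (9) is tight to $o(\ell_*)$. Tightness of the second step is the first limit in Eq. (7).

Set $w=|\omega|/\sqrt\nu$, so that $v_{\rm f}^2=(v-w)(v+w)$. Tightness of the last step gives

$$\int v_{\rm f}\,dt\le\Big[2\ell\int(v-w)\,dt\Big]^{1/2}=o(\ell_*).$$

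By Eqs. (4) and (8), $|j_e-\dot Qj^{\rm R}_e|\le\sqrt{c_e}\,v_{\rm f}+C\delta\sqrt\nu\,v$. Integrating proves the second limit.

### C. Application to the Ising model

Assumption (5) holds as $J\to\infty$ for every $L\ge3$ and every choice of classes. By Sec. II A, there are only two ground states, so $\mu\to0$. Flips that do not raise $H$ have rates bounded below, so the absence of traps gives $t_{\rm f}\le C$. The cut $\partial\mathcal V$ and the sweep give $\nu\asymp e^{-K(2L-2)}$.

To bound $\lambda$, apply $\operatorname{Var}g\ge\pi(x)\pi(y)[g(x)-g(y)]^2$ to $g=\sum a_i\sigma_i$. Single flips from $\Downarrow$ have $H\le4$, so $\lambda\ge e^{-4K}/C$, which suffices for $L\ge4$.

For $L=3$, each outer spin can be flipped from one of the ground states at cost $H=2$. These flips control the eight outer coefficients, and the pair $\Downarrow,\Uparrow$ controls $\sum a_i$. Hence $\lambda\ge e^{-2K}/C$. In all cases $\delta\le Ce^{-K}$.

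## IV. Energy flows and symmetry breaking

We next allow fields comparable to the coupling: $h_{\max}=\epsilon J$, with $\epsilon>0$ fixed and $J\to\infty$. We prove

$$\boxed{\;\mathcal W_{\min}\asymp e^{K\Gamma}\;} \tag{10}$$

with the following exponents.

| Lattice | Control | $\Gamma$ |
|---|---|---|
| $L\times L$ | one uniform field | $2L-2$ |
| $3\times3$ | four fields, one per color | $\max(4-2\epsilon,\,0)$ |
| $3\times3$ | nine fields | $\max(4-3\epsilon,\,2-\epsilon,\,0)$ |
| $L\times L$ | one field per spin, $\epsilon\ge1$ | $\max(2-\epsilon,\,0)$ |

### A. Protocols that compensate heat flow

Checking one bond at a time shows that $H$ is submodular:

$$H(x\cap y)+H(x\cup y)\le H(x)+H(y).$$

Take a flip order $i_1,\dots,i_N$, let $S_k=\{i_1,\dots,i_k\}$, and define $g_{i_k}=H(S_k)-H(S_{k-1})$. Then $Kg_i$ is the heat absorbed when spin $i$ flips on this path at zero field. Edmonds' greedy argument [13] gives, for every state $x$,

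$$H(x)=\sum_{k:\,i_k\in x}[H(x\cap S_k)-H(x\cap S_{k-1})]\ge g(x). \tag{11}$$

Thus fields $\eta=g$ cancel the heat along the path without creating a lower-energy state anywhere else.

More generally, suppose an admissible field $\eta^*$ satisfies $U\equiv H-\eta^*\ge0$ on all states, and $U(S_k)\le\Gamma$ along some order. We claim that the two straight segments $-\epsilon\mathbf1\to\eta^*\to\epsilon\mathbf1$ have $\ell^2\le Ce^{K\Gamma}$.

On the first segment, connect $x$ to $\Downarrow$ through the states $x\cap S_k$. Submodularity gives

$$U(x\cap S_k)-U(x)\le U(S_k)-U(x\cup S_k)\le\Gamma .$$

Here $\eta\le\eta^*$ componentwise, which further favors subsets of $x$. Hence $\Omega_x\le2Ne^{K\Gamma}/\pi(x)$, and Eq. (3) gives

$$v\le2\sqrt{2N}\,e^{K\Gamma/2}\sum_x\Big|\frac{d}{dt}\sqrt{\pi(x)}\Big|.$$

Along a straight line in field space, $\ln\pi(x)$ is concave. Each $\sqrt{\pi(x)}$ therefore has total variation at most 2. The second segment is treated identically, with paths $x\cup S_k$ to $\Uparrow$. This proves the claim.

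It remains to choose $\eta^*$. By Eq. (11), any convex combination of $0$ and vectors $g$ has $U\ge0$. For $\epsilon>2$ we reuse the choice for $\epsilon=2$.

*One field.* Take $\eta^*=0$ and the sweep.

*Four fields.* Use the order green, red, black, blue, consistent with the mechanism observed in Ref. [4]. Its vector $g$ is $2$ on green, $-2$ on blue, and zero elsewhere. With $\eta^*=\epsilon g/2$, we get $U(S_k)=(1-\epsilon/2)H(S_k)\le4-2\epsilon$.

*Independent fields, $1\le\epsilon\le2$.* Let $g$ belong to the sweep and $g'$ to the sweep with all pairs exchanged. Take $\eta^*=(\epsilon/2)g+(1-\epsilon/2)g'$. Its entries are $0$, $\pm\epsilon$, or $\pm(2-\epsilon)$, so it is admissible. Along the sweep, $U$ takes only the values $0$ and $2-\epsilon$.

*Nine fields, $\epsilon\le1$.* Take

$$\eta^*=\frac\epsilon2(g+g')=\epsilon\begin{pmatrix}1&1&-1\\1&1&-1\\0&-1&-1\end{pmatrix}.$$

Along the sweep $1,4,2,5,3,6,7,8,9$, the values of $U$ are

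$$2-\epsilon,\;\;2-2\epsilon,\;\;4-3\epsilon,\;\;4-4\epsilon,\;\;4-3\epsilon,\;\;2-2\epsilon,\;\;2-2\epsilon,\;\;2-\epsilon,\;\;0 .$$

Their maximum is $4-3\epsilon$. This establishes every upper bound in the table.

### B. Lower bounds

At the two protocol endpoints, $\pi$ concentrates on $\Downarrow$ and $\Uparrow$ respectively. It suffices to find a function $F$ of the fields that changes by $1-o(1)$ and satisfies $|\dot F|\le Ce^{-K\Gamma/2}v$.

For a uniform field, $\pi(x)\le e^{-KH(x)}$, so Eq. (2) with $F=\pi(\mathcal V)$ gives the exponent $2L-2$. For arbitrary fields, every neighbor of $\Downarrow$ has probability at most $e^{-K\max(2-\epsilon,0)}$. Taking $F=\pi(\Downarrow)$ gives the exponent $\max(2-\epsilon,0)$.

The remaining bounds concern $L=3$. A protocol might pump probability through $\mathcal M$ by opening its two sides alternately, so we use a moving cut. For a Lipschitz function $\theta\in[0,1]$ of the fields, let $F=\pi(\mathcal P)+\theta\pi(\mathcal M)$. Then

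$$\dot F=(1-\theta)\dot\pi(\mathcal P)-\theta\dot\pi(\mathcal R)+\dot\theta\,\pi(\mathcal M).$$

Call a state of $\mathcal M$ an *exit* if it neighbors $\mathcal R$, and an *entrance* if it neighbors $\mathcal P$. By Eq. (2), three conditions suffice:

- (a) when $\theta>0$, every exit has probability at most $Ce^{-K\Gamma}$;
- (b) when $\theta<1$, the same holds for every entrance;
- (c) $|\dot\theta|\,\pi(\mathcal M)\le Ce^{-K\Gamma/2}v$.

Comparing $x$ with $\Downarrow$ and $\Uparrow$ gives the general estimate

$$\pi(x)\le e^{-K[H(x)-\epsilon\min(|x|,\,9-|x|)]}. \tag{12}$$

*Nine fields, with $\epsilon\le1$ and $\Gamma=4-3\epsilon$.* Set $\alpha=e^{-K(2-2\epsilon)}\le1$, so that $\alpha e^{-K(2-\epsilon)}=e^{-K\Gamma}$. Let $A$ be the total probability of the six states of $\mathcal R$ with at least two up spins. These are four pairs and two columns. Take $\theta=1$ for $A\le5\alpha$ and $\theta=0$ for $A\ge6\alpha$, interpolating linearly.

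(a) Equation (12) covers exits with at most three up spins. Any other exit is a column plus one spin. Its probability is at most $Ae^{-K(2-\epsilon)}\le6e^{-K\Gamma}$.

(b) Each pair has probability at most $\alpha$, so some side column $x$ has $\pi(x)\ge\alpha/2$. Let $y$ be the complement of the top or bottom row. This row and the column share a corner, whose field cancels in

$$\pi(x)\pi(y)=\pi(\Downarrow)\pi(\Uparrow)\,e^{-4K+K[\eta(\text{column})-\eta(\text{row})]}\le\alpha^2 .$$

Hence $\pi(y)\le2\alpha$. An entrance with four down spins neighbors such a $y$, so its probability is at most $2e^{-K\Gamma}$. Equation (12) covers the other entrances.

(c) Suppose $5\alpha\le A\le6\alpha$. Edges leaving the six states end at singletons or exits, all with probability at most $6e^{-K(2-\epsilon)}$. Thus $|\dot A|\le Ce^{-K(2-\epsilon)/2}v$. Equation (12) gives $\pi(\mathcal M)\le C\alpha^2$, so

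$$|\dot\theta|\,\pi(\mathcal M)\le C\alpha\,e^{-K(2-\epsilon)/2}v\le Ce^{-K\Gamma/2}v .$$

*Four fields, with $\epsilon\le2$ and $\Gamma=4-2\epsilon$.* Let $s=K\eta_{\rm red}$. Take $\theta=1$ for $s\le0$ and $\theta=0$ for $s\ge1$, interpolating linearly.

An exit has at most two non-red up spins, so comparison with $\Downarrow$ proves (a). An entrance has at most two non-red down spins, so comparison with $\Uparrow$ proves (b).

For (c), suppose $0\le s\le1$. Of the five non-red spins, either at most two are up or at most two are down. The same comparisons therefore give $\pi(\mathcal M)\le Ce^{-K\Gamma}$.

We next find states $x,y$ that differ by a red flip and both have probability at least $\pi(\mathcal M)/C$. Start from the most probable state $x$ in $\mathcal M$.

- If its ring has a broken bond, flip the corner on that bond to obtain $y$. This does not raise $H$, so $\pi(y)\ge e^{-1}\pi(x)$.
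- Otherwise the state is $\{5\}$ or its complement. For $\{5\}$, we have $\pi(\{5\})\le\pi(\Downarrow)e^{-2K}\le C\pi(\{1\})$, so we use the pair $\Downarrow,\{1\}$. For the complement, we use the complementary pair.

Equation (2) now gives

$$|\dot s|=\Big|\frac d{dt}\ln\frac{\pi(y)}{\pi(x)}\Big|\le\frac{Cv}{\sqrt{\pi(\mathcal M)}} .$$

This proves (c) and completes the proof of Eq. (10).

### C. Symmetry breaking and transition mechanism

The protocols invariant under both lattice reflections are exactly the four-field protocols. For $0<\epsilon<2$, Eq. (10) gives

$$\frac{\mathcal W_{\min}^{\text{four fields}}}{\mathcal W_{\min}^{\text{nine fields}}}\asymp\exp\big[\min(2h_{\max},\,4J-2h_{\max})\big].$$

At strong coupling, every nine-field optimum therefore breaks the symmetry, as the spontaneous paths do.

For $\epsilon<1$, both controllers cross the barrier at its spontaneous height. An edge touching a state with $H\ge6$ has $c_e\le e^{-K(6-4\epsilon)}$. Any four- or nine-field protocol within a constant factor of its optimum then has

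$$\int|j_e|\,dt\le\ell\max_t\sqrt{c_e}\le Ce^{-K(1-\epsilon)}.$$

By Eq. (1), spontaneous paths also avoid these states, except with probability $O(e^{-2K})$.

### D. Reaction endpoints

Reference [4] uses endpoint fields $\mp J/2$. The 3×3 exponents are unchanged with these endpoints, for any fixed $\epsilon\ge1/2$. To see this, consider a uniform field $\eta_i=-s$ with $1/2\le s\le\epsilon$, and write $U=H+s|x|$.

If $x\ne\Downarrow$ has its black spin down, then $U(x)\ge2$. Turning down its blue, red, and green spins, in that order, never raises $U$. If the black spin is up, then $U(x)\ge9/2$, and turning it down first raises $U$ by at most 4.

Using these paths in Eq. (3), with $|\dot\pi(x)|\le9K|\dot s|e^{-KU(x)}$, gives $v\le CK|\dot s|e^{-K/4}$. The distance between the two choices of initial point thus tends to zero. A quarter turn combined with spin inversion gives the same for the final point.

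## V. Transition mechanism on large lattices

We now fix any $J\ge1$, which includes the coupling of Ref. [4], and give each spin its own field. Let $\bar B$ be the time average of $\langle B\rangle$ during a protocol. There is a threshold $h_0(J)$, independent of $L$, such that for $h_{\max}\ge h_0(J)$,

$$\boxed{\;9.8N\le\mathcal W_{\min}\le19.9N,\qquad \mathcal W\,\bar B\ge1.99N^2\ \text{ for every protocol}\;} \tag{13}$$

Every minimum-work protocol therefore has $\bar B\ge N/10$. In contrast, zero-field transition paths satisfy

$$\Pr\big(\max_tB>B_0\big)\le e^{-L},\qquad B_0=81e^{-8J}N+32JL. \tag{14}$$

### A. Work and interface length

Let $r_i$ be the conditional probability that spin $i$ is up, given the others. The conductances of all edges that flip spin $i$ sum to $\langle r_i(1-r_i)\rangle$. A spin with field $\pm h_{\max}$ opposes that field with conditional probability at most $\rho=e^{8J-2h_{\max}}$.

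*Upper bound.* Color the lattice as a checkerboard. Raise the fields on one sublattice while holding the other at $-h_{\max}$, and then raise the remaining fields.

We use Wu's theorem [14]. Let $D_{ik}$ be the largest change in $r_i$ caused by flipping spin $k$. If $D$ has spectral radius $\kappa<1$, the dynamics has spectral gap at least $1-\kappa$.

Here the nonzero entries of $D$ connect opposite sublattices, and they are at most $\rho$ in the rows of held spins. The row sums of $D^2$ are thus at most $16\rho$, and the gap is at least $\gamma=1-4\sqrt\rho$. With $f=\sum\dot h_i\sigma_i$,

$$v^2\le\frac{\operatorname{Var}f}{\gamma}\le\frac{\mathcal E(f,f)}{\gamma^2}=\frac1{\gamma^2}\sum_i(2\dot h_i)^2\langle r_i(1-r_i)\rangle .$$

For a driven spin, let $r_i^0$ be the value of $r_i$ when its held neighbors all agree with their fields. They do so with probability at least $1-4\rho$, so $\langle r_i(1-r_i)\rangle\le r_i^0(1-r_i^0)+\rho$. Since $r_i^0$ is a shifted logistic function of $2h_i$,

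$$\int 2\,dh_i\sqrt{r_i^0(1-r_i^0)+\rho}\le\int_0^1\frac{dr}{\sqrt{r(1-r)}}+4h_{\max}\sqrt\rho .$$

Schedule each field so that this integral accumulates at a constant rate during its stage. Adding the two stage lengths gives

$$\ell^2\le2N\left(\frac{3.142+4h_{\max}\sqrt\rho}{1-4\sqrt\rho}\right)^2.$$

This is at most $19.9N$ once $h_{\max}$ is large enough, independently of $L$.

*Lower bound.* Let $n_i$ indicate that spin $i$ is up, and set $m_i=\langle n_i\rangle$. By concavity, $\langle r_i(1-r_i)\rangle\le m_i(1-m_i)$. Applying Eq. (2) to $g=\sum_in_i\dot m_i/[m_i(1-m_i)]$ gives $v^2\ge\sum_i\dot m_i^2/[m_i(1-m_i)]$. Hence, for small $\rho$,

$$\mathcal W\ge N\left(\int_\rho^{1-\rho}\frac{dm}{\sqrt{m(1-m)}}\right)^2\ge9.8N.$$

*Tradeoff.* Let $b_i(x)$ count the broken bonds at spin $i$. If $x$ and $y$ differ at $i$, then $b_i(x)+b_i(y)=4$, so

$$c_{xy}\le\tfrac14[b_i(x)\pi(x)+b_i(y)\pi(y)].$$

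Summing gives $\sum_ec_e\le\langle B\rangle/2$. Equation (2) with $g=\sum n_i$ then yields

$$(1-2\rho)N\le\int v\sqrt{\langle B\rangle/2}\,dt\le\sqrt{\mathcal W\bar B/2}.$$

For small $\rho$, this completes Eq. (13). The last step is a linear-response form of the activity speed limit [15], with the activity bounded by the interface length.

### B. Spontaneous paths

We use a Peierls estimate. Set $z=e^{1/2-K}$, with $K\ge2$. Turning all boundary spins down changes $B$ by at most $2L$. The broken bonds then determine the configuration and decompose into edge-disjoint polygons on the dual lattice.

Starting each polygon at its lowest leftmost vertex shows that there are at most $N3^{n-3}$ polygons of length $n$. Therefore

$$\sum_xz^{B(x)}\le e^{2KL}\exp\Big(N\sum_{n=4,6,\dots}3^{n-3}z^n\Big)\le\exp\big(2KL+40.5\,e^{-4K}N\big),$$

where we used $3e^2/(1-9e^{-3})<40.5$.

With $Z=\sum_xe^{-KB(x)}$, it follows that

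$$\pi(B>B_0)\le Z^{-1}e^{-B_0/2}\sum_xz^{B(x)}\le e^{-6KL}/Z.$$

The sweep has $B<4L$, so $\nu\ge e^{-4KL}/(2NZ)$. Equation (1) bounds the probability in Eq. (14) by $2L^4e^{-2KL}\le e^{-L}$, as claimed.

### C. Comparison

For $J=1$ and $L\ge500$, we have $B_0<N/10$. The *average* interface length during any optimal protocol then exceeds the *largest* interface length on all but a fraction $e^{-L}$ of spontaneous paths.

Conversely, a protocol that stays within the spontaneous range, $\bar B\le B_0$, has

$$\frac{\mathcal W}{\mathcal W_{\min}}\ge\frac1{810\,e^{-8J}+320J/L}.$$

This penalty is unbounded as $J$ and $L/J$ grow.

## VI. Discussion

The correspondence proposed by Louwerse and Sivak depends on the strength of the controller. With weak fields, barrier crossing dominates the work. The optimum is then set by the reactive flux, and its current is the reactive current. The appropriate comparison is with spontaneous transitions at the applied fields, which can weight competing pathways differently from those at zero field.

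With fields comparable to the coupling, compensating the heat of spontaneous flips becomes a design rule. Two straight segments through a scaled heat vector, or an average of two such vectors, attain the minimum work up to a constant factor. For $0<h_{\max}/J<2$, restricting the 3×3 model to symmetric fields costs an exponential factor.

With strong local fields, barriers are easily removed and the cost depends on how many spins can flip in parallel. Efficient driving then requires a dense interface, which spontaneous paths avoid. This does not conflict with Ref. [3], which used block fields, smaller lattices, and an approximate metric.

All results here concern linear response. Sections III and IV are strong-coupling statements, so they do not locate the nine-field optimum at exactly $J=k_{\rm B}T$. For $h_{\max}\ge2J$, the four- and nine-field optima agree up to a constant factor, and whether breaking the symmetry improves that constant remains open.
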